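\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}

\title{A short proof of the superpolynomial lower bound\\
for complementing a unary unambiguous automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite automaton is unambiguous if no word has two accepting runs.
Raskin proved that the complement of the language of such an automaton may need
superpolynomially many states in any non-deterministic automaton, already over
a single-letter alphabet.

We give a proof of about one page. The language is defined explicitly by the last
non-zero digits of the word length in several prime bases, and the only tool is
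the Chinese remainder theorem. As in Raskin's theorem, the language and its
complement also have small sweeping deterministic automata.

For automata with $z$ states, the same construction raises the single-letter lower
bound from $z^{(\log\log\log z)^{\Omega(1)}}$ to $z^{\Omega(\log z/\log\log z)}$.
We show separately that this is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

Unambiguity is a restricted form of non-determinism: a machine may guess, provided
that no input is accepted in two ways. Complementation is a natural test of how
close this comes to determinism. It costs essentially nothing for deterministic
finite automata, while for non-deterministic ones (1NFAs) the cost can be
exponential~\cite{Birget}.

For unambiguous automata (1UFAs), Okhotin~\cite{Okhotin} proved a nearly quadratic
lower bound, and Colcombet~\cite{Colcombet} conjectured a polynomial upper bound.
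Raskin~\cite{Raskin} refuted the conjecture. He found single-letter 1UFAs with $z$
states such that even 1NFAs for the complements need
$z^{(\log\log\log z)^{\Omega(1)}}$ states. His proof takes a random tournament
without small dominating sets, obtains many nearly equal primes from the prime
number theorem, and distributes them over the vertices by a product construction.
It then extracts a large matching and counts the primes that this matching covers.
We know of no other earlier proof for a single-letter alphabet. For that alphabet,
Czerwi\'nski et al.~\cite{Czerwinski} gave the upper bound $z^{O(\log z)}$.

For two letters, G\"o\"os, Kiefer and Yuan~\cite{GKY} obtained the lower bound
$z^{\widetilde\Omega(\log z)}$ by applying a lifting theorem from communication
complexity to the unambiguous DNF formulas of Balodis et al.~\cite{Balodis}.
Pabbaraju~\cite{Pabbaraju} removed the logarithmic losses from both the formulas
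and the lifting, and Arenas et al.~\cite{Arenas} proved the bound
$z^{\Omega(\log z)}$ even when the complement is given by a context-free grammar.
These results do not cover the single-letter case. Ben-David and Kothari~\cite{BK},
working on query complexity, gave a particularly simple Boolean function with short
unambiguous certificates for acceptance and only long certificates for some
rejected input.

In this paper we prove Raskin's theorem in full from two lemmas of a few lines
each. The proof needs no random choice, no special graph, no estimate on the
distribution of primes and no lifting theorem.

Two of its ideas appear in earlier work. The reduction to remainders by pumping a
run whose length is divisible by all the moduli is from~\cite{Raskin}, and so is
the use of a remainder to name a vertex of a complete graph. The combinatorial
mechanism is the one behind the function of Ben-David and Kothari~\cite{BK}, and a
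related one is used in~\cite{Pabbaraju}: every edge carries a list, the first
non-blank entry names the winner of the edge, the overall winner may skip only a
limited number of blanks, and the lower bound follows by averaging over the
vertices. Our contribution is to take as the list the \emph{base-$p$ expansion of
the word length}, with one prime $p$ per edge. Thus we use prime powers where
\cite{Raskin} uses squarefree moduli. All the blanks skipped by a vertex are then
described by a single divisor of the length. Bounding this divisor bounds both the
number and the lengths of the cycles in the automaton, whichever primes we use.

\section{Basic definitions and the main result}

\begin{definition}
A \emph{1NFA} $A$ has a finite set of states, one initial state, a set of accepting
states, and transitions labelled by letters. Its size $|A|$ is the number of states.
A run on a word is a path from the initial state labelled by that word; it is
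accepting if it ends in an accepting state. The language $L(A)$ consists of the
words that have an accepting run. If no word has two accepting runs, $A$ is a
\emph{1UFA}.
\end{definition}

\begin{definition}
A \emph{swDFA} (sweeping deterministic finite automaton) reads a word placed between
two endmarkers, starting just to the right of the left one. The state and the
scanned symbol determine the next state and whether the head moves left, moves
right or halts. Each state has one direction of movement on letters, and the head
turns only at the endmarkers. The word is accepted if the automaton halts in an
accepting state.
\end{definition}

Our alphabet has one letter, so we identify a word with its length in
$\N=\{0,1,2,\ldots\}$. A \emph{residue class} with modulus $q\ge1$ is a set of the
form $\{t\in\N : t\equiv r\pmod q\}$. Logarithms are binary.

\begin{theorem}[Raskin~\cite{Raskin}]\label{main}
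For every $d\ge1$ there is a single-letter 1UFA $A_d$ such that every 1NFA for
$\overline{L(A_d)}$ has at least $|A_d|^d$ states. Moreover, $L(A_d)$ and
$\overline{L(A_d)}$ both have swDFAs with $|A_d|+o(|A_d|)$ states.
\end{theorem}

\section{Proof sketch}

A disjoint union $L$ of residue classes has a 1UFA with one cycle per class.
If $0\notin L$, pumping shows that every 1NFA for $\overline L$ contains a cycle
whose length $c$ has no multiple in $L$. So we want a few disjoint classes with
small moduli that avoid $0$ but contain a multiple of every $c$ up to a large bound.

Put a prime $p$ on each edge of a complete graph with $n$ vertices. A vertex wins
this edge if its number is the last non-zero digit of the length in base $p$.
At most one vertex wins all its edges, which gives disjointness. To keep the moduli
small, we also require that the winner sees few trailing zeros. Now take any $c$.
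Each edge has only two ends, so some vertex sees at most a share $2/n$ of the
trailing zeros of $c$, where a zero in base $p$ has weight $\log p$. Passing to a
suitable multiple of $c$ adds no trailing zeros on the edges of that vertex and
makes it the winner.

\section{Building a set of remainders from last non-zero digits}\label{construction}

Fix $n\ge2$. Choose any distinct primes $p_{ij}=p_{ji}>n$, one for each pair
$1\le i<j\le n$, and put
\[
  m_i=\prod_{j\ne i}p_{ij},\qquad M=\max_i m_i .
\]
The letter $p$ always denotes a prime. For $t\ge1$, write $t=p^{v_p(t)}u$ with
$p\nmid u$, and let $\ell_p(t)=u\bmod p$. This is the last non-zero digit of $t$ in
base $p$. The part of $t$ made of the primes at the vertex $i$ is
\[
  g_i(t)=\prod_{p\mid m_i}p^{v_p(t)} .
\]

\begin{definition}
A vertex $i\in\{1,\ldots,n\}$ \emph{accepts} a positive integer $t$ if
\[
  g_i(t)\le M\qquad\text{and}\qquad \ell_p(t)=i\ \text{ for all } p\mid m_i .
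\]
Let $L$ be the set of positive integers accepted by some vertex.
\end{definition}

\begin{lemma}\label{classes}
The set $L$ is a disjoint union of at most $nM$ residue classes, each with modulus
at most $M^2$.
\end{lemma}

\begin{proof}
Distinct vertices $i$ and $j$ cannot accept the same $t$, since $\ell_{p_{ij}}(t)$
would equal both $i$ and $j$. So we can partition $L$ into at most $nM$ parts
according to the accepting vertex $i$ and the value $g=g_i(t)\le M$. As $0<i<p$ for
all $p\mid m_i$, the part with given $i$ and $g$ consists exactly of the $t\in\N$
satisfying
\[
  t\equiv i\,p^{v_p(g)}\pmod{p^{v_p(g)+1}}\qquad\text{for all }p\mid m_i .
\]
By the Chinese remainder theorem, this is one residue class with modulus
$gm_i\le M^2$.
\end{proof}

\begin{lemma}\label{multiples}
Every positive integer $c\le M^{n/2}$ has a multiple in $L$.
\end{lemma}

\begin{proof}
Each chosen prime divides exactly two of the $m_i$, so
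\[
  g_1(c)\,g_2(c)\cdots g_n(c)\le c^2\le M^n .
\]
Hence $g_i(c)\le M$ for some $i$. By the Chinese remainder theorem there is $s\ge1$
with $s\,\ell_p(c)\equiv i\pmod p$ for all $p\mid m_i$. None of these primes
divides $s$. Therefore $g_i(sc)=g_i(c)\le M$ and $\ell_p(sc)=i$ for all
$p\mid m_i$, so $i$ accepts $sc$.
\end{proof}

\section{The main result and its proof}\label{proof}

We prove Theorem~\ref{main} in the following explicit form.

\begin{theorem}\label{explicit}
Let $d\ge1$, and build $L$ with $n=8d$. Then $L$ has a 1UFA $A_d$ with
$n<|A_d|\le M^4$, and every 1NFA for $\overline L$ has more than
$M^{4d}\ge|A_d|^d$ states. Both $L$ and $\overline L$ have swDFAs with $|A_d|+1$
states.
\end{theorem}

\begin{proof}
Let the classes from Lemma~\ref{classes} be $r_h$ modulo $q_h$, for $h=1,\ldots,k$.
For each $h$, the automaton $A_d$ has a cycle of states $(h,x)$,
$x\in\mathbb{Z}/q_h\mathbb{Z}$, with transitions $(h,x)\to(h,x+1)$ and one accepting
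state $(h,r_h)$. A further, non-accepting, state is initial and has a transition to
every $(h,1)$. This automaton recognizes $L$, and it is unambiguous because the
classes are disjoint. Since $M$ and all the $q_h$ exceed $n$, we have
$n<|A_d|\le 1+nM^3\le M^4$.

Let $B$ be a 1NFA for $\overline L$, and put $T=|B|\,q_1\cdots q_k$. Membership in
$L$ has period $T$ and $0\notin L$, so $B$ accepts $T$. As $T\ge|B|$, an accepting
run contains a cycle of some length $c$ with $1\le c\le|B|$. Repeating this cycle
gives $T+sc\notin L$, and hence $sc\notin L$, for all $s\ge0$.
By Lemma~\ref{multiples},
\[
  |B|\ge c>M^{n/2}=M^{4d}.
\]

The swDFA uses the states $(h,x)$ and two halting states, \emph{yes} and \emph{no}.
Its $h$-th sweep starts in $(h,0)$ and counts the letters modulo $q_h$, moving right
for odd $h$ and left for even $h$. If it reaches an endmarker in $(h,r_h)$, it halts
in \emph{yes}. Otherwise it starts the next sweep, or halts in \emph{no} if $h=k$.
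Taking \emph{yes} as the accepting state gives $L$, and taking \emph{no} gives
$\overline L$.
\end{proof}

The proof of Theorem~\ref{main} is now complete. The rest of the paper concerns the
rate of growth. For this we use Chebyshev's estimate $\pi(x)=\Theta(x/\log x)$,
where $\pi(x)$ is the number of primes up to $x$.

\begin{remark}\label{rate}
For every large $z$ there is a single-letter 1UFA with at most $z$ states such that
every 1NFA for the complement has $z^{\Omega(\log z/\log\log z)}$ states.
\end{remark}

\begin{proof}
Use the first $\binom n2$ primes above $n$. They are among the first $n^2$ primes,
so each is at most $n^{O(1)}$ and $\log M=\Theta(n\log n)$. Hence there is a
constant $C\ge1$ with $\log|A_d|\le Cd\log d$ for all $d\ge2$. For
$d=\lfloor\log z/(C\log\log z)\rfloor$ we get $|A_d|\le z$, while
\[
  \log M^{4d}=\Theta(d^2\log d)=\Theta\bigl((\log z)^2/\log\log z\bigr).\qedhere
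\]
\end{proof}

\section{A matching upper bound}

In this section we show that the exponent in Remark~\ref{rate} has the best
possible order. We first need a version of the normal form of Jiang, McDowell and
Ravikumar~\cite{JMR}, which we prove for completeness.

\begin{lemma}\label{normal}
Let $A$ be a single-letter 1UFA with at most $z$ states. On lengths $t\ge z$, the
language $L(A)$ agrees with a disjoint union of residue classes with moduli at
most $z$.
\end{lemma}

\begin{proof}
For $t\in L(A)$ with $t\ge z$, let $c(t)\le z$ be the length of the cycle closed by
the first repetition of a state in the accepting run on $t$. Let $R(t)$ be the class
of $t$ modulo $c(t)$. Inserting copies of this cycle does not change the first
repetition. So every $u\in R(t)$ with $u\ge t$ is accepted and, by unambiguity,
has $c(u)=c(t)$.

If $R(t)$ and $R(t')$ meet, they share some $u\ge\max(t,t')$. Then
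$c(t)=c(u)=c(t')$, and the two classes coincide. Finally, deleting the cycle shows
that $t-c(t)$ is accepted. If $t-c(t)\ge z$, then $R(t-c(t))$ meets $R(t)$, so it
equals $R(t)$ and we can repeat the deletion. Thus all $u\in R(t)$ with $u\ge z$
are accepted, and the distinct classes $R(t)$ are as required.
\end{proof}

Next we complement such a union by successive refinement, following the approach
of~\cite{Czerwinski}. The additional step, which saves a factor $\log\log z$ in the
exponent, is to deal with all the small primes at the start.

\begin{theorem}\label{upper}
If $A$ is a single-letter 1UFA with at most $z$ states, then $\overline{L(A)}$ has a
1UFA with $z^{O(\log z/\log\log z)}$ states.
\end{theorem}

\begin{proof}
Assume $z\ge4$, and put $y=\log z$. Let $R_1,\ldots,R_k$ be the classes from
Lemma~\ref{normal}, with moduli $q_1,\ldots,q_k$. Let $Q_0\le z^{\pi(y)}$ be the
product, over all $p\le y$, of the largest power of $p$ not exceeding $z$. We start
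with the partition of $\N$ into classes modulo $Q_0$ and refine it in rounds.

Let $X=\{a+Qs:s\in\N\}$ be a part, where $0\le a<Q$ and $Q_0\mid Q$. If $R_h$ meets
$X$, the values of $s$ with $a+Qs\in R_h$ form a residue class with modulus
$e_h=q_h/\gcd(q_h,Q)$. Call $e_h$ the \emph{index} of $R_h$ in $X$. It is at most
$z$ and has no prime factor $p\le y$. Call $X$ \emph{undecided} if it meets some
$R_h$ but is contained in none. In an undecided part all indices exceed $1$.

In one round, for each undecided part $X$ we choose a class $R_j$ that meets it, and
we split $X$ into classes modulo $Qe_j$. Each new part $X'$ is contained in $R_j$ or
disjoint from it. So if $X'$ is undecided and meets $R_h$, then $h\ne j$. The
classes $R_h$ and $R_j$ are disjoint and both meet $X$. By the Chinese remainder
theorem $\gcd(e_h,e_j)>1$, and hence $\gcd(e_h,e_j)>y$. The index of $R_h$ in $X'$
is therefore
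\[
  \frac{q_h}{\gcd(q_h,Qe_j)}=\frac{e_h}{\gcd(e_h,e_j)}<\frac{e_h}{y}.
\]
It follows that no part is undecided after $\rho=\lceil\log z/\log y\rceil$ rounds.

Each round multiplies a modulus by at most $z$, so all the final moduli are at most
\[
  H=z^{\pi(y)+\rho}=z^{O(\log z/\log\log z)} .
\]
There are at most $H$ parts, because their least elements are distinct and smaller
than $H$. The parts that meet no $R_h$ partition the complement of
$R_1\cup\dots\cup R_k$. A 1UFA for $\overline{L(A)}$ handles the lengths below $z$
with a path of $z$ states, and then branches into one cycle for each of these
parts. It has at most $z+H^2$ states.
\end{proof}

\section{Conclusion and further directions}

Raskin's theorem, including its statement about sweeping automata, follows from
pumping, the Chinese remainder theorem and the inequality
$g_1(c)\cdots g_n(c)\le c^2$. By Remark~\ref{rate} and Theorem~\ref{upper}, the
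worst-case cost of complementing a single-letter 1UFA with $z$ states is
$z^{\Theta(\log z/\log\log z)}$, whether or not the result has to be unambiguous.
We have not tried to determine the constant in the exponent.

For larger alphabets, the bounds known to us are still far apart: the lower bound
is $z^{\Omega(\log z)}$~\cite{Arenas} and the upper bound is
$O(\sqrt{z}\,2^{z/2})$~\cite{IK}.

\end{document}
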